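\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\M{\mathbf{M}}
\def\eps{\varepsilon}
\newcommand\conv{\operatorname{conv}}

\begin{document}

\title[The quantitative idempotent theorem]{A short proof of the quantitative idempotent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure of norm at most $M$ on a locally compact abelian group, and suppose that $\widehat{\mu}$ is integer-valued. Green and Sanders showed that $\widehat{\mu}$ is a signed sum of at most $\exp\exp(CM^4)$ indicators of cosets, involving at most $M + \frac{1}{100}$ distinct open subgroups. We give a self-contained proof of the whole of this statement in about two pages. Its one geometric ingredient is obtained by cutting a finite subset of Hilbert space in half.

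The proof gives the bound $\exp\exp(CM^2)$. A separate refinement lowers this to $\exp(CM^3)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact abelian group, let $\widehat{G}$ be its dual, written multiplicatively, and let $\M(G)$ be the algebra of bounded regular complex measures on $G$. The idempotents of $\M(G)$ are the measures whose transforms take values in $\{0,1\}$, and they have the following description.

\begin{theorem}[Cohen's idempotent theorem]\label{cohen}
If $\mu \in \M(G)$ is idempotent, then $\widehat{\mu}$ is a finite signed sum of indicators of cosets of open subgroups of $\widehat{G}$.
\end{theorem}

Cohen's paper \cite{cohen} followed work of Helson \cite{helson} on $\T$ and of Rudin \cite{rudin-paper} on $\T^d$. Amemiya and It\^o \cite{ai} later found a short proof by weak compactness. Green and Sanders \cite{gs} bounded both the number of cosets and the number of subgroups in terms of $\Vert \mu \Vert$. We prove their theorem in the following form.

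\begin{theorem}[Quantitative idempotent theorem]\label{main}
Let $\mu \in \M(G)$ have $\Vert \mu \Vert \leq M$, and suppose that $\widehat{\mu}$ is integer-valued. Then
\[ \widehat{\mu} = \sum_{j=1}^L \pm 1_{\gamma_j\Gamma_j}, \qquad L \leq e^{e^{CM^2}}, \]
where the $\gamma_j$ lie in $\widehat{G}$ and the $\Gamma_j$ are open subgroups of $\widehat{G}$, of which at most $M + \frac{1}{100}$ are distinct.
\end{theorem}

A non-zero $\mu$ of this kind has norm at least $1$, so this contains \cite[Theorem 1.2]{gs}, where the bound has $M^4$ in place of $M^2$. It also contains the finite version \cite[Theorem 1.3]{gs}. Indeed, a function $f$ on a finite abelian group is the transform of the measure on the dual group that has mass $\widehat{f}(\gamma)$ at $\overline{\gamma}$, and the norm of this measure is $\Vert f \Vert_A := \sum_\gamma |\widehat{f}(\gamma)|$. We do not assume Theorem \ref{cohen}.

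The proof in \cite{gs} uses Bourgain systems, a Freiman-type theorem and the Balog--Szemer\'edi--Gowers theorem, and it passes from finite to general groups by means of Theorem \ref{cohen}. Sanders \cite{sanders} improved the bound on $L$ to $\exp(M^{4+o(1)})$, also by additive combinatorics.

The simplest earlier proof known to us is much more recent. Beke, Goh, Hatami, Jaffe and Naylor \cite{bghjn}, building on Goh and Hatami \cite{gh}, proved a decomposition lemma for Schur multipliers by Hilbert space geometry. Carenini \cite{carenini} applied it to groups, abelian or not, and obtained $L \leq \exp(CM^4)$. In the account given in \cite[\S\S 4--5]{bghjn}, one factorises a matrix of translates and restricts to columns having a common sign in some row. One then finds a set of columns on which each row is nearly constant outside an exponentially small exceptional set, averages these columns, and estimates the contribution of the exceptions. Finally one selects a column from which the average can be split off without increasing the sum of the squared norms. Since it is the squares that are controlled, this gives $O(M^2)$ subgroups rather than $M + \frac{1}{100}$.

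Our main observation is that no such concentration is needed. It is enough for each value of the average to be close to \emph{one} of the values being averaged, and this follows from a halving argument (Lemma \ref{halving}). The exceptional sets, the choice of sign and the choice of column all disappear. Moreover the property can be used twice in succession. This allows a splitting in which the norms themselves add, so that the bound $M + \frac{1}{100}$ requires no further work.

Several ingredients are borrowed. Almost integer-valued functions, and repeated splitting by a multiplier with values in $[0,1]$, come from \cite{gs}. The use of the period group in the dichotomy of Lemma \ref{step} follows \cite{carenini}. The nearest-point inequality \eqref{pyth} and the two norm estimates in \S\ref{step-sec} are used much as in \cite[\S 5]{bghjn}, where the former is traced to \cite{gh} and to the analysis of the perceptron algorithm. The average itself plays the part of the weak limit in \cite{ai}.

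The proof of Theorem \ref{main} occupies \S\S\ref{notation-sec}--\ref{step-sec}. Unlike that of \cite{bghjn,carenini}, it is confined to abelian groups and its bound is doubly exponential. In \S\ref{improve-sec}, which is not needed for Theorem \ref{main}, we refine it to give $L \leq \exp(CM^3)$. To our knowledge this improves on all earlier bounds for general abelian groups.

\section{Notation and conventions}\label{notation-sec}

\textsc{measures.} We write $\widehat{\mu}(\gamma) := \int \overline{\gamma}\, d\mu$ and $\Vert \mu \Vert := |\mu|(G)$. Sums and differences of characters are always sums and differences of functions on $G$. We use two standard facts (see \cite{rudin-book}): $\widehat{\mu}$ is uniformly continuous, and $d\mu = \phi\, d|\mu|$ for a Borel function $\phi$ of modulus $1$. The letter $C$ stands for an absolute constant, not always the same one.

\textsc{rounding.} For $g : \widehat{G} \to \R$ put $d(g,\Z) := \sup_\gamma \min_{n \in \Z} |g(\gamma) - n|$. Any bound on $d(g,\Z)$ includes the assertion that $g$ is real-valued. When $d(g,\Z) < 1/2$, we let $g_\Z$ be the function obtained by rounding $g$ to the nearest integer.

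\textsc{periods.} The \emph{period group} of $f : \widehat{G} \to \Z$ consists of those $\lambda$ for which $f(\lambda\gamma) = f(\gamma)$ for all $\gamma$. If $d(\widehat{\mu},\Z) \leq 1/4$, then the period group of $(\widehat{\mu})_\Z$ is open. Indeed, it contains every $\lambda$ with $\sup_\gamma |\widehat{\mu}(\lambda\gamma) - \widehat{\mu}(\gamma)| < 1/2$, and these form a neighbourhood of the identity.

\section{The main argument}\label{main-sec}

We first deduce the theorem from the following dichotomy, which is proved in \S\ref{step-sec}.

\begin{lemma}[Splitting step]\label{step}
Let $M \geq 1$ and $0 < \eps \leq 1/4$. Suppose that $\Vert \mu \Vert \leq M$ and $d(\widehat{\mu},\Z) \leq 1/4$. Then either $(\widehat{\mu})_\Z$ is supported on at most $2^{(M/\eps)^2}$ cosets of its period group, or $\mu = \mu' + \mu''$, where
\begin{enumerate}
\item[(i)] $\Vert \mu' \Vert + \Vert \mu'' \Vert = \Vert \mu \Vert$;
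\item[(ii)] $\Vert \mu' \Vert, \Vert \mu'' \Vert \geq 1/(16M)$;
\item[(iii)] $d(\widehat{\mu'},\Z) \leq d(\widehat{\mu},\Z) + 2\eps$ and $d(\widehat{\mu''},\Z) \leq 2d(\widehat{\mu},\Z) + 2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} assuming Lemma \ref{step}]
We may assume that $\mu \neq 0$, so that $1 \leq \Vert \mu \Vert \leq M$. Put $\eps := 4^{-16M^2}/(1600M^2)$. Consider decompositions $\mu = \mu_1 + \dots + \mu_r$ such that
\begin{equation}\label{admissible}
\sum_{i=1}^r \Vert \mu_i \Vert = \Vert \mu \Vert, \qquad \min_i \Vert \mu_i \Vert \geq \frac{1}{16M}, \qquad \max_i d(\widehat{\mu}_i,\Z) \leq 4^r\eps.
\end{equation}
There is one with $r = 1$, and all of them have $r \leq 16M^2$. Take one with $r$ as large as possible. Put $\eta := 4^r\eps$, so that $r\eta \leq \frac{1}{100}$, and put $f_i := (\widehat{\mu}_i)_\Z$.

Splitting some $\mu_i$ as in Lemma \ref{step} would give a longer decomposition satisfying \eqref{admissible}. Hence each $f_i$ is supported on at most $N := 2^{(M/\eps)^2}$ cosets of its period group. It is therefore a signed sum of at most $N\Vert f_i \Vert_\infty$ indicators of cosets of this one open subgroup.

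The integer-valued functions $\widehat{\mu}$ and $\sum_i f_i$ differ by at most $r\eta < 1$, so they are equal. Furthermore
\[ \sum_{i=1}^r \Vert f_i \Vert_\infty \leq \sum_{i=1}^r (\Vert \mu_i \Vert + \eta) \leq M + \tfrac{1}{100}. \]
Thus at most $M + \frac{1}{100}$ of the $f_i$ are non-zero, and $L \leq (M + \frac{1}{100})N \leq e^{e^{CM^2}}$.
\end{proof}

\section{Halving a set in Hilbert space}

Let $B$ be the closed unit ball of a real Hilbert space, whose norm we write as $\Vert \cdot \Vert_2$. For a finite non-empty set $S \subseteq B$, let $\chi_S$ be the point of the convex hull $\conv S$ nearest to the origin. If $T \subseteq S$ is non-empty then $\langle \chi_T - \chi_S, \chi_S \rangle \geq 0$, since otherwise a small step from $\chi_S$ towards $\chi_T$ would decrease the norm. Hence
\begin{equation}\label{pyth}
\Vert \chi_T \Vert_2^2 \geq \Vert \chi_S \Vert_2^2 + \Vert \chi_T - \chi_S \Vert_2^2.
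\end{equation}

\begin{lemma}[Halving lemma]\label{halving}
Let $\eps > 0$, and let $X \subseteq B$ be a finite set with $|X| > 2^{1/\eps^2}$. Then there is $S \subseteq X$ with $|S| \geq 2$ such that
\[ \min_{s \in S} |\langle s - \chi_S, v \rangle| \leq \eps \quad \text{for every } v \in B. \]
\end{lemma}

\begin{proof}
Choose a non-empty $S \subseteq X$ maximising
\[ \Phi(S) := \Vert \chi_S \Vert_2^2 + \eps^2 \log_2 |S|. \]
Singletons have $\Phi \leq 1 < \Phi(X)$, so $|S| \geq 2$. Suppose that the conclusion fails for some $v$. After changing the sign of $v$ if necessary, the set $T := \{s \in S : \langle s - \chi_S, v \rangle > \eps\}$ contains at least half of $S$. As $\chi_T \in \conv T$ we have $\Vert \chi_T - \chi_S \Vert_2 > \eps$, and now \eqref{pyth} gives $\Phi(T) > \Phi(S)$, a contradiction.
\end{proof}

\section{The splitting step}\label{step-sec}

\begin{proof}[Proof of Lemma \ref{step}]
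Write $f := (\widehat{\mu})_\Z$ and suppose that the first alternative fails. Then $f$ is non-zero on a finite set $X$ of more than $2^{(M/\eps)^2}$ characters lying in distinct cosets of its period group. If $s,t \in X$ are distinct then $f(\gamma s) \neq f(\gamma t)$ for some $\gamma$, so by Cauchy--Schwarz
\begin{equation}\label{sep}
\tfrac14 \leq |\widehat{\mu}(\gamma s) - \widehat{\mu}(\gamma t)|^2 \leq M \int |s - t|^2\, d|\mu|.
\end{equation}

Regard $L^2(|\mu|)$ as a real Hilbert space with $\langle u, v \rangle := M^{-1}\Re \int u\overline{v}\, d|\mu|$. Every Borel function bounded by $1$ lies in its unit ball, and by \eqref{sep} the elements of $X$ are distinct vectors. Apply Lemma \ref{halving} with parameter $\eps/M$ to obtain $S \subseteq X$, and put $\chi := \chi_S$, a convex combination of characters. Taking $v = \overline{w\phi}$ or $v = w\phi$, where $d\mu = \phi\, d|\mu|$, gives the following rule.
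\begin{quote}
$(\ast)$ If $w$ is a Borel function with $|w| \leq 1$, then in either of $\Re \int \chi w\, d\mu$ and $\Re \int \overline{\chi} w\, d\mu$ we may replace $\chi$ by some element of $S$, changing the value by at most $\eps$.
\end{quote}
Define
\[ \mu' := |\chi|^2\mu, \qquad \mu'' := (1 - |\chi|^2)\mu. \]
Since $|\chi| \leq 1$, we have (i).

For (iii), note that $\widehat{\mu'}$ is a convex combination of translates of $\widehat{\mu}$, and so is real. Given $\gamma$, two uses of $(\ast)$ provide $s,t \in S$ such that
\[ \widehat{\mu'}(\gamma) = \int \chi\,\overline{\chi}\,\overline{\gamma}\, d\mu \quad \text{is within } 2\eps \text{ of} \quad \int s\,\overline{t}\,\overline{\gamma}\, d\mu = \widehat{\mu}(\gamma\overline{s}t). \]
Therefore
\begin{equation}\label{near}
d(\widehat{\mu'},\Z) \leq d(\widehat{\mu},\Z) + 2\eps,
\end{equation}
and the bound for $\mu'' = \mu - \mu'$ follows by subtraction.

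For (ii), recall that $|\widehat{\mu}(s)| \geq 3/4$ for all $s \in S$. So $(\ast)$ with $w = 1$ gives
\begin{equation}\label{large}
\Big| \int \overline{\chi}\, d\mu \Big| \geq \tfrac34 - \eps \geq \tfrac12,
\end{equation}
and Cauchy--Schwarz yields $\Vert \mu' \Vert = \int |\chi|^2\, d|\mu| \geq 1/(4M)$. Finally, take distinct $s,t \in S$. Since $\chi$ has least norm in $\conv S$, \eqref{sep} gives
\[ \Vert \mu'' \Vert \geq \int \Big( 1 - \Big| \frac{s+t}{2} \Big|^2 \Big)\, d|\mu| = \frac14 \int |s-t|^2\, d|\mu| \geq \frac{1}{16M}. \qedhere \]
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Improving the bound}\label{improve-sec}

The argument above is wasteful in two places: sets are always cut in half, and errors are allowed to grow at each of $16M^2$ steps. Attending to both gives the following result.

\begin{theorem}\label{better}
Let $0 < \delta < 1$. In Theorem \ref{main} one can arrange that at most $M + \delta$ of the subgroups are distinct and that
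\[ L \leq \exp\big( CM^2(M + \log(1/\delta)) \big). \]
\end{theorem}

We begin with an unbalanced form of Lemma \ref{halving}. It is a close relative of \cite[Proposition 5.3]{bghjn}.

\begin{lemma}\label{gap}
Let $0 < \eps,\tau \leq 1/2$, and let $X \subseteq B$ be finite with $|X| > \eps^{-2/\tau^2}$. Then there is $S \subseteq X$ with $|S| \geq 2$ and the following property. If $v \in B$, and $I$ is a bounded open interval of length at least $2\tau$ containing no $\langle s, v \rangle$ with $s \in S$, then $\langle \chi_S, v \rangle$ is within $\eps$ of $\R \setminus I$.
\end{lemma}

\begin{proof}
Put $\lambda := \tau^2/\log(\eps^{-2}) \leq 1/2$, and choose $S$ maximising $\Vert \chi_S \Vert_2^2 + \lambda\log|S|$. As before, $|S| \geq 2$. If the conclusion fails then, after a change of sign if necessary, $S = T \cup T'$, where $\langle s - \chi_S, v \rangle$ is at most $-\tau$ on $T$ and greater than $\eps$ on $T'$.

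If $|T| > \eps^2|S|$, then by \eqref{pyth} passing to $T$ raises the first term by at least $\tau^2$, and it lowers the second by less than $\tau^2$. Otherwise, passing to $T'$ raises the first term by more than $\eps^2$ and lowers the second by at most $-\lambda\log(1 - \eps^2) \leq \eps^2$. Both cases contradict maximality.
\end{proof}

The second part of the next lemma uses a bounded odd function with a large linear term, in the spirit of M\'ela's work \cite{mela} on almost idempotent measures.

\begin{lemma}\label{step2}
In Lemma \ref{step}, suppose that $\eps$ and $d(\widehat{\mu},\Z)$ are at most $e^{-6M}$. Then $2^{(M/\eps)^2}$ may be replaced by $(M/\eps)^{32M^2}$, and in the second alternative we may also require that $\Vert \mu' \Vert \geq 1/2$.
\end{lemma}

\begin{proof}
Follow \S\ref{step-sec}, but choose $S$ by Lemma \ref{gap} with parameters $\eps/M$ and $\tau = 1/(4M)$. The rule $(\ast)$ was used only for \eqref{near} and \eqref{large}. In its place we have the following: if $|w| \leq 1$ and the numbers $\Re \int sw\, d\mu$, $s \in S$, avoid a bounded open interval of length at least $1/2$, then $\Re \int \chi w\, d\mu$ is within $\eps$ of the complement of that interval. The same holds with $\overline{s}$ and $\overline{\chi}$ in place of $s$ and $\chi$.

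Write $a := d(\widehat{\mu},\Z)$. The conjugated rule with $w = 1$ and the interval $(-3/4,3/4)$ gives \eqref{large}. With $w = \overline{\gamma}$ and the intervals $(n + a, n + 1 - a)$, $n \in \Z$, it shows that the transform of $\overline{\chi}\mu$ is everywhere within $a + \eps$ of $\Z$. The unconjugated rule with $w = \overline{\chi}\,\overline{\gamma}$ and the intervals $(n + a + \eps, n + 1 - a - \eps)$ then gives \eqref{near}.

Suppose now that $\Vert \mu' \Vert < 1/2$. Then \eqref{near} forces $|\widehat{\mu'}| \leq 3e^{-6M}$ everywhere. For $j \geq 1$ the function $\overline{\chi}|\chi|^{2j-2}$ is a convex combination of characters, so $|\int \overline{\chi}|\chi|^{2j}\, d\mu| \leq 3e^{-6M}$. The function
\[ g := \sum_{j \geq 0} \frac{(-1)^j(4M)^{2j+1}}{(2j+1)!}\, \overline{\chi}|\chi|^{2j} \]
has modulus $|\sin(4M|\chi|)| \leq 1$. Using \eqref{large} for the term $j = 0$, we reach the contradiction
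\[ M \geq \Big| \int g\, d\mu \Big| \geq 2M - 3e^{-6M}e^{4M} > M. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{better}]
Put $\eta := \delta e^{-6M}/(16M^2)$ and $\eps := 4^{-M}\eta/(32M^2)$. Repeat the argument of \S\ref{main-sec} with Lemma \ref{step2}, replacing the last condition in \eqref{admissible} by
\[ d(\widehat{\mu}_i,\Z) \leq 2r\eps \cdot 4^{M - \Vert \mu_i \Vert} \quad \text{for all } i. \]
Since $r \leq 16M^2$, the right-hand side is at most $\eta$, so Lemma \ref{step2} applies to every piece. When a piece $\nu$ is split as $\nu' + \nu''$, the error of $\nu'$ grows by at most $2\eps$. That of $\nu''$ may first double, but $\Vert \nu'' \Vert \leq \Vert \nu \Vert - 1/2$, so the weight $4^{M - \Vert \cdot \Vert}$ at least doubles too. The condition therefore holds with $r+1$ in place of $r$, and no piece of a longest decomposition can be split. As $r\eta \leq \delta < 1$, we conclude as before that at most $M + \delta$ subgroups occur and that $L \leq (M + \delta)(M/\eps)^{32M^2}$.
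\end{proof}

Intervals in $\Z$ show that $L$ must sometimes be as large as $e^{cM}$ for an absolute constant $c > 0$; see \cite[\S 9]{gs}. We do not know whether a bound of that shape always holds.

\begin{thebibliography}{99}

\bibitem{ai} I.~Amemiya and T.~It\^o, \emph{A simple proof of the theorem of P.~J.~Cohen,} Bull. Amer. Math. Soc. \textbf{70} (1964), 774--776.

\bibitem{bghjn} C.~Beke, M.~K.~Goh, H.~Hatami, S.~Jaffe and D.~Naylor, \emph{A characterization of idempotent Schur multipliers,} preprint (2026), arXiv:2607.14316, revised version.

\bibitem{carenini} G.~Carenini, \emph{Blocky matrices and group idempotents,} Electronic Colloquium on Computational Complexity, Report TR26-153 (2026).

\bibitem{cohen} P.~J.~Cohen, \emph{On a conjecture of Littlewood and idempotent measures,} Amer. J. Math. \textbf{82} (1960), 191--212.

\bibitem{gh} M.~K.~Goh and H.~Hatami, \emph{Block complexity and idempotent Schur multipliers,} arXiv:2506.21752.

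\bibitem{gs} B.~J.~Green and T.~Sanders, \emph{A quantitative version of the idempotent theorem in harmonic analysis,} Ann. of Math. (2) \textbf{168} (2008), 1025--1054; arXiv:math/0611286.

\bibitem{helson} H.~Helson, \emph{Note on harmonic functions,} Proc. Amer. Math. Soc. \textbf{4} (1953), 686--691.

\bibitem{mela} J.-F.~M\'ela, \emph{Mesures $\eps$-idempotentes de norme born\'ee,} Studia Math. \textbf{72} (1982), 131--149.

\bibitem{rudin-paper} W.~Rudin, \emph{Idempotent measures on abelian groups,} Pacific J. Math. \textbf{9} (1959), 195--209.

\bibitem{rudin-book} \bysame, \emph{Fourier analysis on groups,} Wiley, 1990.

\bibitem{sanders} T.~Sanders, \emph{Bounds in Cohen's idempotent theorem,} J. Fourier Anal. Appl. \textbf{26} (2020); arXiv:1610.07092.

\end{thebibliography}
\end{document}
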